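\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\braid}{\textsc{Braid}}
\newcommand{\sym}{\textsc{Sym}}
\newcommand{\cat}{\textsc{CAT}}
\newcommand{\Min}{\textsc{Min}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-positively curved complement complexes]{Complex euclidean
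reflection groups with non-positively curved complement complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cot\'e and McCammond found a complex euclidean reflection group acting
on $\C^2$ whose hyperplane complement deformation retracts onto a
non-positively curved complex of equilateral triangles. We prove that
an irreducible complex euclidean reflection group acting on $\C^2$ has
an equivariant retraction of this kind if and only if its linear part
is not real. The same condition decides whether its braid group is
$\cat(0)$, or virtually $\cat(0)$. The proofs do not use the
classification of these groups. We also rule out equivariant
non-positively curved models for the irreducible groups with real
linear part in every dimension $n\geq 2$, and for three non-real
families in every dimension $n\geq 6$. The same method shows that the
braid groups of the torus on at least three strands are not virtually
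$\cat(0)$.
\end{abstract}
\maketitle

\section*{Introduction}

A complex euclidean reflection group is a group $W$ generated by
complex reflections that acts geometrically on $\C^n$, that is,
properly and cocompactly by isometries. These groups were studied and
essentially classified by Popov \cite{Po82}. Cot\'e and McCammond
\cite{CoMc21} considered the one whose linear part is the Shephard-Todd
group $G_4$. They retracted its hyperplane complement onto a
non-positively curved complex of equilateral triangles and concluded
that its braid group is $\cat(0)$. Their retraction uses Voronoi cells,
and they report that it breaks down for the other groups on $\C^2$ that
they tried. In this article we determine exactly which groups on $\C^2$
have such a complex.

The linear part of $W$ is \emph{real} if it preserves a real form of
$\C^n$. A \emph{non-positively curved model} for $W$ is a proper,
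locally $\cat(0)$ length space with a geometric action of $W$ that is
equivariantly homotopy equivalent to the hyperplane complement.

\begin{main}[Complement complexes]\label{main:complex}
Let $W$ be an irreducible complex euclidean reflection group acting on
$\C^2$. If its linear part is not real, then its hyperplane complement
deformation retracts equivariantly onto a non-positively curved
piecewise euclidean $2$-complex $K$, on which $W$ acts geometrically
and in which every $2$-cell is an equilateral triangle. If its linear
part is real, then $W$ has no non-positively curved model of any
dimension.
\end{main}

For a reducible group on $\C^2$ the complement retracts onto a product
of two graphs. Thus the only groups on $\C^2$ without a model are those
whose linear part is a Weyl group of type $A_2$, $B_2$ or $G_2$.

In place of Voronoi cells we use a $W$-invariant three-valued
holomorphic function $\{u_1,u_2,u_3\}$ on the hyperplane complement,
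with $u_1u_2u_3=1$. The complex $K$ is the set where all three values
have modulus one, and its metric comes from their arguments. The
function exists because a certain cohomology group vanishes when the
linear part is not real. Theorem~\ref{main:complex} has a counterpart
for the braid group $\braid(W)$, the fundamental group of the space of
regular orbits.

\begin{main}[Braid groups]\label{main:braid}
For an irreducible complex euclidean reflection group $W$ acting on
$\C^2$ the following are equivalent: the linear part of $W$ is not
real; $\braid(W)$ is a $\cat(0)$ group; some finite index subgroup of
$\braid(W)$ is a $\cat(0)$ group.
\end{main}

It is natural to ask whether the dichotomy in
Theorem~\ref{main:complex} holds in every dimension. Its negative half
does, and its positive half does not. For $r\in\{3,4,6\}$ let $W(r,n)$
be the group with non-real linear part $G(r,r,n)$ described in
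Definition~\ref{def:Wrn}.

\begin{main}[Higher dimensions]\label{main:higher}
No irreducible complex euclidean reflection group with real linear part
acting on $\C^n$, $n\geq2$, has a non-positively curved model. Neither
does $W(r,n)$ when $n\geq 6$.
\end{main}

The obstruction is a closed geodesic of length less than $2\pi$ in a
Tits boundary. It also shows that the braid groups of the torus on at
least three strands are not virtually $\cat(0)$
(Corollary~\ref{cor:torus}). The remaining non-real groups in
dimensions $n\geq3$ are not decided here. See Remark~\ref{rem:open}.

Apart from \cite{CoMc21}, the irreducible cases of
Theorem~\ref{main:braid} that we know from the literature are those
where $\braid(W)$ has finite index in the four-strand braid group
modulo its center, so that Brady's complex \cite{Br00} applies. Panov
and Petrunin \cite{PaPe16}, following Allcock \cite{Al13}, proved that
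for every group on $\C^2$ the completed universal cover of the
complement is $\cat(0)$. The action of the braid group on that space is
not proper, but their theorem is an ingredient of our proof. Puente and
Shepler \cite{PuSh19} studied when the complement contains non-regular
points, and Ion and Roller \cite{IoRo26} discuss asphericity for real
linear parts.

Several of our tools are adapted from elsewhere. The three-valued
function is modeled on the Lyashko-Looijenga map used by Bessis
\cite{Be15} for finite groups, and $K$ on the description of the dual
braid complex by polynomials with critical values on the unit circle
\cite{DoMc24}. It is obtained as a generating function in the sense of
Hertling \cite{He02}, from an elliptic version of the dual products of
\cite{Du04,ArLo17}. Strachan \cite{St10} has an elliptic version for
Weyl groups, with a similar condition on weights. On the negative side,
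Proposition~\ref{prop:cycles} is a variant of a lemma that Crisp
\cite[Lemma~1.3]{Cr02} proved for $2$-dimensional spaces, and we use
Euler class relations as Kapovich and Leeb do in \cite{KaLe96}.

After a section of definitions, we construct the three-valued function,
then the complex $K$, and then we examine its vertex links. The next
three sections develop the obstructions, and the last one assembles the
proofs of the main theorems.

\section{Complex euclidean reflection groups}

This section fixes notation and recalls the theorem of Panov and
Petrunin. Our reference for non-positive curvature is \cite{BrHa99}.

\begin{defn}[Mirrors]
Let $W$ act on $V=\C^n$, whose hermitian product is linear in the
second variable. The translations in $W$ form a lattice $\Lambda$ of
rank $2n$, and the finite linear part $G=W/\Lambda$ acts on the torus
$X=V/\Lambda$. We call $W$ \emph{irreducible} when $G$ is. A
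\emph{mirror} is the fixed hyperplane of a reflection in $W$, and $M$
is the complement of the mirrors. For a mirror $H$ with unit normal
$\nu$, let $x_H$ be the affine function with linear part
$\langle\nu,\cdot\rangle$ that vanishes on $H$. If $s\in G$ is the
linear part of a reflection in $H$, then
$(1-s)\Lambda\subset\Lambda\cap\C\nu$. Hence
$\langle\nu,\Lambda\rangle$ is a lattice in $\C$, and we write $A_H$
for its coarea. The mirrors project to finitely many translates of
subtori of $X$.
\end{defn}

\begin{lem}[Divisor classes]\label{lem:ample}
If $W$ is irreducible, then $X$ is projective and $M/\Lambda$ is
affine. Moreover, the sums $\sum_{H\bmod\Lambda}1/A_H$ over any two
nonempty $W$-invariant sets of mirrors have a rational ratio.
\end{lem}

\begin{proof}
The divisor in $X$ defined by such a set is Poincar\'e dual to the
constant form $\sum A_H^{-1}\frac i2\,dx_H\wedge d\bar x_H$. By Schur's
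lemma this is $\frac1n\sum A_H^{-1}$ times the K\"ahler form. So the
divisor is ample, and any two of these integral classes are
proportional.
\end{proof}

\begin{defn}[Braid groups]\label{def:braid}
The points of $M$ with non-trivial stabilizer lie in a locally finite
union of affine subspaces of real codimension at least~$4$. Removing
them does not change the fundamental group, so $\braid(W)$ is the group
of all lifts of elements of $W$ to the universal cover $\wt M$. It
contains $\pi_1(M/\Lambda)$ with finite index. If $W$ has a
non-positively curved model, then $M$ is aspherical and $\braid(W)$
acts geometrically on the $\cat(0)$ universal cover of the model.
\end{defn}

\begin{defn}[Meridians and twists]\label{def:twists}
Consider a locally finite arrangement of complex lines in $\C^2$. A
\emph{meridian} of a line $L$ is an element $t_L$ of the fundamental
group of the complement that is freely homotopic to a small positive
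circle around $L$. Its winding number is $1$ around $L$ and $0$ around
every other line. If a point $p$ lies on $k\geq2$ lines, its
\emph{local group} is the fundamental group of the complement in a
small ball around $p$. This embeds in the global group, as one sees by
forgetting the lines that miss $p$. The \emph{twist} $z_p$ is the class
of a Hopf circle around $p$. It is central in the local group and it is
homologous there to the sum of the $k$ meridians. A small circle around
$p$ inside $L$, pushed off $L$ by a much smaller constant vector,
represents $z_pt_L^{-1}$. In higher dimensions we use the same terms
for intersections of codimension two, by passing to a transverse slice.
\end{defn}

The following is the case $(\C^2)$ of \cite[Theorem~1.2]{PaPe16}.

\begin{thm}[Panov-Petrunin]\label{thm:PP}
If $n=2$, then $M$ is aspherical and the metric completion $\wh M$ of
$\wt M$ is $\cat(0)$.
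\end{thm}

Since the arrangement is a cone near each point $x\in V$, the points of
$\wh M$ over $x$ correspond to the components of the preimage in
$\wt M$ of a small ball around $x$. The stabilizer in $\pi_1(M)$ of
such a point is trivial, is generated by a meridian, or is a local
group, according to whether $x$ lies on no mirror, on one, or on
several.

\section{A triple cover}\label{sec:cover}

In this section and the next two, $n=2$ and $G$ is irreducible and not
real. We construct a triple cover of a blow-up of $X$ and a function on
it. The first step is to weight the mirrors. We identify the projective
line of $V$ with the unit sphere $\sph^2\subset\R^3$ and write
$[L]\in\sph^2$ for the direction of a mirror $L$.

\begin{lem}[Weights]\label{lem:weights}
There are positive integers $e_L$, constant on $W$-orbits of mirrors,
such that every polynomial of degree at most two on $\R^3$ has the same
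mean for the measure
$\mu=\sum_{L\bmod\Lambda}(e_L/A_L)\,\delta_{[L]}$ as for the uniform
measure on $\sph^2$.
\end{lem}

\begin{proof}
The image $\bar G$ of $G$ in $SO(3)$ fixes no point of $\sph^2$. So
linear functions have mean zero for any invariant weights, and we only
need the matrix of second moments to be scalar. If $\bar G$ is the
rotation group of a regular solid, this holds by Schur's lemma.

Otherwise $\bar G$ is dihedral of order $2m\geq4$. A reflection with
mirror $L$ acts as a rotation of the same order about $[L]$. A great
circle consists of the directions that meet a given real form, so
reflections of order two whose directions lie on one great circle
generate a real group. If $m=2$, it follows that all three axes contain
mirror directions, and we give the three axes equal mass. If $m\geq3$,
there are mirror directions on the equator because $G$ is irreducible,
and at the poles because $G$ is not real. The second moments are scalar
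on the equatorial plane by symmetry, and we give the equator twice the
total mass of the poles. By Lemma~\ref{lem:ample} these choices can be
made with integer weights.
\end{proof}

A \emph{traceless product} on a $2$-dimensional vector space $T$ is a
symmetric bilinear map $B\colon T\times T\to T$ such that each operator
$B_\xi=B(\xi,\cdot)$ has trace zero. These form a $4$-dimensional
irreducible representation of $GL(T)$. The next lemma is the local
description of triple covers \cite{Mi85}.

\begin{lem}[Algebras]\label{lem:algebra}
For a traceless product $B$, the rule
$\xi\eta=\tr(B_\xi B_\eta)+B(\xi,\eta)$ makes $\C\oplus T$ a
commutative associative algebra with unit $1$, in which $T$ is the set
of elements of trace zero.
\end{lem}

\begin{proof}
The algebra $\C^3$ has this form. Its product $B$ has finite stabilizer
in $GL(T)$ and hence a dense orbit, and the assertions are closed
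conditions on $B$.
\end{proof}

For a mirror $L$ with unit normal $\nu$, consider the traceless product
\[
b_L(\xi,\eta)=\langle\nu,\xi\rangle\langle\nu,\eta\rangle\,\nu
-\tfrac13\bigl(\langle\nu,\xi\rangle\,\eta+\langle\nu,\eta\rangle\,\xi\bigr)
\]
on $V$. The quotient $b_L/x_L$ does not depend on the choice of $\nu$.

\begin{prop}[An invariant product]\label{prop:B}
There is a $W$-invariant meromorphic field $B$ of traceless products on
the tangent spaces of $V$ such that $B-\sum_{L\ni p}e_Lb_L/x_L$ is
holomorphic near each point $p$.
\end{prop}

\begin{proof}
Let $\zeta_L$ be the Weierstrass zeta function of
$\langle\nu,\Lambda\rangle$, corrected by the complex linear term that
makes $\zeta_L(x)-\pi\bar x/A_L$ periodic. Put
\[
B=\sum_{L\bmod\Lambda}e_L\bigl(\zeta_L(x_L)-\pi\bar x_L/A_L\bigr)\,b_L .
\]
Each term depends only on the $\Lambda$-orbit of $L$, so $B$ is
$W$-invariant, and it has the required poles. It remains to see that
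the affine function $\sum(e_L/A_L)\,\bar x_Lb_L$ is constant. Its
derivative in the direction $\theta$, evaluated on $(\xi,\eta)$, is
\[
\int\Bigl(\langle\theta,P\xi\rangle P\eta
-\tfrac13\langle\theta,P\xi\rangle\eta
-\tfrac13\langle\theta,P\eta\rangle\xi\Bigr)\,d\mu ,
\]
where $P$ is the orthogonal projection onto $\C\nu$. Since $P$ is an
affine function of $[L]\in\R^3$, we may replace $\mu$ by a uniform
measure. The derivative is then a $U(2)$-equivariant conjugate linear
map from $V$ to an irreducible representation of dimension $4$, so it
is zero.
\end{proof}

The poles of $B$ disappear when it is applied to logarithmic vector
fields.

\begin{defn}[The blow-up]
Let $V'$ and $X'$ be the blow-ups of $V$ and $X$ at the points that lie
on at least three mirrors. The complement $D$ of $M/\Lambda$ in $X'$ is
a simple normal crossing divisor. Its components are the strict
transforms of the mirrors, which we still call mirrors, and the
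exceptional curves. A \emph{crossing} is a point on two components.
Every component $Z$ contains one, and $Z^\circ$ denotes $Z$ without its
crossings. We use the same words in $V'$.

For the exceptional curve $Z$ over $p$ put
$e_Z=-\frac12\sum_{L\ni p}e_L$. After multiplying the weights by $6$,
every $e_Z$ is a multiple of $3$. Let $\cT$ be the rank two bundle
whose sections are the vector fields on $X'$ tangent to $D$. If
$Z=\{x=0\}$ in local coordinates $(x,y)$ adapted to $D$, then
$x\partial_x$ restricts to a nowhere zero section $\xi_Z$ of $\cT|_Z$
that does not depend on the coordinates.
\end{defn}

\begin{lem}[Residues]\label{lem:residues}
The field $B$ is a holomorphic field of traceless products on $\cT$. In
the resulting bundle of algebras $\cO\oplus\cT$, the element
$\xi_Z/e_Z+\frac13$ is an idempotent of rank one at each point of $Z$.
\end{lem}

\begin{proof}
It is enough to work near a general point of each component $Z$. We
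show there that $B$ is holomorphic on $\cT$ and that
$B(\xi_Z,\xi_Z)=\frac13e_Z\xi_Z$ along $Z$. Then $B_{\xi_Z}$ has
eigenvalues $\pm\frac13e_Z$, so
$\xi_Z^2=\frac13e_Z\xi_Z+\frac29e_Z^2$. This says that
$\xi_Z/e_Z+\frac13$ is idempotent, and its trace is $1$.

Let $Z$ be a mirror $L$, with unitary coordinates $x=x_L$ and $y$, so
that $\cT$ has the frame $\xi=x\partial_x$, $\partial_y$. The product
$b_L/x$ sends $(\xi,\xi)$, $(\xi,\partial_y)$ and
$(\partial_y,\partial_y)$ to $\frac13\xi$, $-\frac13\partial_y$ and
$0$. The holomorphic remainder $B-e_Lb_L/x$ sends the first two pairs
to vector fields divisible by $x^2$ and by $x$. It is invariant under a
reflection in $L$, so it sends the third pair to a field tangent to
$L$. Both claims follow.

Let $Z$ be the exceptional curve over $p$. Take linear coordinates at
$p$ and the chart $(x,y)=(s,sw)$. Then $\cT$ has the frame
$s\partial_x$, $s\partial_y$, and $\xi_Z$ is given by the Euler field
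$\xi=x\partial_x+y\partial_y$. For each $L\ni p$ the function $x_L$ is
$s$ times a unit, so $B$ is holomorphic on $\cT$, and the holomorphic
remainder contributes nothing along $Z$. We have
$b_L(\xi,\xi)/x_L=P_L\xi-\frac23\xi$, where $P_L$ is the projection
onto the normal of $L$. The stabilizer of $p$ has at least three
mirrors, so it is irreducible, and $\sum_{L\ni p}e_LP_L$ is the scalar
$-e_Z$. Thus $B(\xi,\xi)=(-e_Z+\frac43e_Z)\xi$ along $Z$.
\end{proof}

\begin{defn}[The triple cover]\label{def:Y}
Let $Y\to X'$ be the spectrum of $\cO\oplus\cT$. It is a finite flat
map of degree three, equivariant under $G$. Sections of $\cT$ are
functions on $Y$, so $Y$ carries a $G$-invariant logarithmic $1$-form
\[
\omega=a_1\epsilon_1+a_2\epsilon_2,
\]
where $a_1,a_2$ is any local frame of $\cT$ and $\epsilon_1,\epsilon_2$
is the dual frame. The three branches of $\omega$ are the restrictions
to $\cT$ of the characters of the algebra. Their sum is zero, and they
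span the dual of $\cT$ wherever the fiber has three points.

By Lemma~\ref{lem:residues}, one sheet of $Y$ splits off near each
component $Z$. We call it the \emph{special sheet} of $Z$. The residue
of $\omega$ along $Z$ is $\frac23e_Z$ on this sheet and $-\frac13e_Z$
on the other two. At a crossing of $Z$ and $Z'$ the vectors $\xi_Z$ and
$\xi_{Z'}$ are independent, so the two special sheets are different and
the fiber has three points. In particular, $Y$ is unramified at a
general point of $X'$ and of each $Z$. As $\cO\oplus\cT$ is locally
free, $Y$ is reduced.
\end{defn}

We want to integrate $\omega$, and the next lemma controls its periods.

\begin{lem}[Vanishing]\label{lem:vanishing}
$H^1(Y,\R)^G=0$.
\end{lem}

\begin{proof}
The map $H^1(Y,\R)\to H^1(Y,\cO_Y)$ is injective. Indeed, if a real
cocycle equals $f_i-f_j$ with $f_i$ holomorphic, then the imaginary
parts of the $f_i$ define a function on the compact space $Y$. It is
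locally constant by the maximum principle, and so are the $f_i$.

Next, $H^1(Y,\cO_Y)=H^1(X',\cO)\oplus H^1(X',\cT)$. The first summand
is $\bar V^*\cong V$, which has no invariants. For the second, let
$\sigma\colon X'\to X$ be the blow-up and consider the exact sequences
\[
0\to\cT\to T_{X'}\to\bigoplus_ZN_Z\to0,\qquad
0\to T_{X'}\to\sigma^*T_X\to\bigoplus_pQ_p\to0 .
\]
Here $N_Z$ is the normal bundle of $Z$, and
$Q_p=(V\otimes\cO)/\cO(-1)$ on the exceptional curve over $p$. Neither
quotient has a non-zero invariant section. The normal bundle of an
exceptional curve is negative, a reflection acts on the normal bundle
of its mirror by a non-trivial scalar, and the stabilizer of $p$ fixes
no non-zero vector in $H^0(Q_p)=V$. Therefore $H^1(X',\cT)^G$ embeds in
\[
H^1(X',\sigma^*T_X)^G\cong(V\otimes V)^G .
\]
A non-zero invariant bilinear form would be nondegenerate, and either
symmetric or alternating. It cannot be alternating because reflections
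do not have determinant one, and it cannot be symmetric because $G$ is
not real.
\end{proof}

\begin{prop}[The function $u$]\label{prop:u}
After the weights are multiplied by a positive integer, there is a
continuous $G$-invariant function $u$ from the part of $Y$ over
$M/\Lambda$ to $\C^*$ with the following properties.
\begin{enumerate}
\item Where $Y$ is unramified, $u$ is holomorphic and $du/u=\omega$.
\item The three values of $u$ on each fiber, counted with multiplicity,
have product one.
\item Near a point over $D$, the function $u$ is a continuous nowhere
zero function times the monomial in the local equations of $D$ whose
exponents are the residues of $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\wh Y\to Y$ be a resolution in which the preimage of $D$ has
simple normal crossings. The pullback of $\omega$ is a global
logarithmic form on a smooth projective surface, so it is closed
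\cite[3.2.14]{De71}.

We first find a function satisfying (1) and (3) near each point
$q\in Y$. This is immediate if $Y$ is unramified at $q$, so we may
assume that $q$ is not over a crossing. If $q$ is over $Z=\{x=0\}$,
write $\omega=a\,dx/x+b\,dy$. Near $q$ the function $a$ is equal to an
integer $c$ on the set $x=0$, and we put
$\omega_0=(a-c)\,dx/x+b\,dy$. If $q$ is not over $D$, put
$\omega_0=\omega$ and $c=0$. Since $a-c$ vanishes on each curve of
$\wh Y$ over $D$, the form $(a-c)\,dx/x$ is holomorphic on $\wh Y$ and
restricts to zero on these curves. So $\omega_0$ is closed and
holomorphic near the fiber $F\subset\wh Y$ over $q$, and its pullback
to a holomorphic arc in $\wh Y$ depends only on the image arc in $Y$.

In particular $\omega_0$ vanishes on $F$, so it has a primitive $g$
near $F$ with $g|_F=0$. The function $g(q_1)-g(q_2)$ on the analytic
space $\wh Y\times_Y\wh Y$ is constant on holomorphic arcs. Hence it is
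locally constant, and it vanishes near $F\times F$. As $\wh Y\to Y$ is
proper, $g$ descends to a continuous function near $q$, and $x^ce^g$ is
the required local solution.

The ratio of two local solutions is continuous, also over $D$, and has
zero differential on the unramified part, so it is locally constant.
These ratios define a class in $H^1(Y,\C^*)^G$, and this group is
finite by Lemma~\ref{lem:vanishing}. Multiplying the weights by $N$
replaces $Y$ by an isomorphic cover, $\omega$ by $N\omega$ and the
local solutions by their $N$-th powers. So we may assume that there is
a global solution. The product of its translates under $G$ is an
invariant solution for $|G|\omega$. Finally, the product of the three
values is constant because the branches of $\omega$ sum to zero, and we
rescale $u$ to obtain (2).
\end{proof}

\section{The complement complex}

In this section we use $u$ to define the complex $K$ and the
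retraction.

\begin{defn}[Triples]
Let $\cP$ be the space of unordered triples $\{u_1,u_2,u_3\}$ of
complex numbers with product one. The coefficients of $\prod(t-u_i)$
identify it with $\C^2$. The number of distinct entries divides $\cP$
into three \emph{strata}: an open set, a smooth curve and three points.
Let $\Delta\subset\cP$ be the set of triples of unit complex numbers.
Each is uniquely of the form
$\{e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}\}$ with $\sum\theta_j=0$
and $\theta_1\leq\theta_2\leq\theta_3\leq\theta_1+2\pi$. Thus $\Delta$
is a euclidean equilateral triangle, and the strata meet it in its
interior, its open edges and its vertices. The values of $u$ on the
fibers of $Y$ define a $W$-invariant map $\Pi\colon M\to\cP$.
\end{defn}

By Proposition~\ref{prop:u}(3), up to factors that are bounded and
bounded away from zero, the three values are proportional to
\begin{equation}\label{eq:model}
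(x^{e_Z}:1:1)\qquad\text{or}\qquad(x^{e_Z}:y^{e_{Z'}}:1)
\end{equation}
near a point of $Z^\circ$ or near a crossing of $Z$ and $Z'$,
respectively. Here $Z=\{x=0\}$ and $Z'=\{y=0\}$.

\begin{prop}[Branched covering]\label{prop:covering}
The map $M/\Lambda\to\cP$ induced by $\Pi$ is finite and holomorphic.
It is unramified over the open stratum and it restricts to a covering
map over each stratum.
\end{prop}

\begin{proof}
It is continuous, and holomorphic off a curve, so it is holomorphic. It
is proper because by \eqref{eq:model} some ratio $u_i/u_j$ tends to
zero at each point of $D$. Its fibers are compact analytic subsets of
an affine variety, so they are finite. Where the three values are
distinct, the fiber of $Y$ has three points and the forms $du_i/u_i$
span the cotangent space, so the map is a local biholomorphism.
Finally, a finite map of smooth surfaces that is unramified off a
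smooth curve in the target has the local form $(s,t)\mapsto(s^m,t)$
over that curve.
\end{proof}

We repeatedly use the following \emph{cluster set argument}. Suppose
that a map into a compact space is defined on a dense convex part of a
closed polygon or interval. Its set of limit values at a missing point
is nonempty and connected. If all these sets are finite, then the map
extends continuously.

\begin{lem}[Lifting]\label{lem:lifting}
Let $F\colon S\times[0,1]\to\cP$ be a homotopy such that each set
$F(\{s\}\times[0,1))$ lies in one stratum. Then every lift of
$F(\cdot,0)$ to $M$ extends uniquely to a lift of $F$.
\end{lem}

\begin{proof}
It suffices to lift to $M/\Lambda$. Each track lifts uniquely on
$[0,1)$ by Proposition~\ref{prop:covering} and extends to $[0,1]$ by
the cluster set argument. Call the result $\wt F$.

To check continuity, fix $(s_0,\tau_0)$. Take a small neighborhood $U$
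of $F(s_0,\tau_0)$ and let $U'$ be the component of its preimage that
contains $\wt F(s_0,\tau_0)$. The map $U'\to U$ is proper, and it is
bijective over the stratum of $F(s_0,\tau_0)$. Let $I$ be a small
interval around $\tau_0$. For $s$ near $s_0$, the path $\wt F(s,I)$
lies in $U'$ as soon as one of its points does. If this happens for all
$s$ near $s_0$, then $\wt F$ is continuous at $(s_0,\tau)$ for every
$\tau\in I$ with $F(s_0,\tau)$ in that stratum. It follows that the set
of $\tau<1$ for which $\wt F$ is continuous at $(s_0,\tau)$ contains
$0$ and is open and closed in $[0,1)$, and then that $\wt F$ is
continuous at $(s_0,1)$.
\end{proof}

\begin{defn}[The complex $K$]
Let $K=\Pi^{-1}(\Delta)$. By Proposition~\ref{prop:covering} and the
cluster set argument, $K$ is a $2$-complex with finitely many cells
modulo $\Lambda$, and $\Pi$ maps each closed cell homeomorphically onto
a face of $\Delta$. We give each cell the metric of that face. Then
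every $2$-cell is an equilateral triangle and $W$ acts geometrically on
$K$.
\end{defn}

\begin{prop}[Retraction]\label{prop:retraction}
There is a $W$-equivariant deformation retraction from $M$ onto $K$.
\end{prop}

\begin{proof}
The maps $u_i\mapsto u_i|u_i|^{-\tau}$, for $0\leq\tau\leq1$,
deformation retract $\cP$ onto $\Delta$. For $\tau<1$ they are
injective on $\C^*$, so they preserve strata. Compose with $\Pi$ and
lift, starting from the identity of $M$. By uniqueness the lift is
equivariant and fixes $K$.
\end{proof}

\section{Vertex links}

The link of a vertex $v$ of $K$ is a bipartite graph whose edges have
length $\frac\pi3$. We show that it has no cycle with fewer than six
edges by pushing such a cycle out to the mirrors. Multiplying $u$ by a
cube root of unity does not change $K$, so we assume that
$\Pi(v)=\{1,1,1\}$.

\begin{defn}[Sectors and walls]
Parametrize the triples of positive reals $u_1\leq u_2\leq u_3$ in
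$\cP$ by $(a,b)=(u_1/u_2,u_2/u_3)\in(0,1]^2$. A \emph{sector} is a lift
$\phi\colon(0,1]^2\to M$ of this parametrization with $\phi(1,1)=v$.
Its two \emph{walls} are its restrictions to $a=1$ and to $b=1$.
\end{defn}

\begin{lem}[Rotating the link]\label{lem:rotate}
The link of $v$ is isomorphic to the graph whose vertices are the walls
and whose edges are the sectors.
\end{lem}

\begin{proof}
The link is the preimage near $v$ of the arc of triples $\exp(i\theta)$
with $\theta\in\R^3$, $\sum\theta_j=0$ and $|\theta|=\epsilon$. The
other graph is the preimage near $v$ of the arc of triples
$\exp(\theta)$. For small $\epsilon$, rotating the factor $i$ to $1$
along the unit circle preserves strata and stays near $\Pi(v)$. Apply
Lemma~\ref{lem:lifting} to this homotopy and to its reverse.
\end{proof}

Near a component $Z$, write $u_*$ for the value of $u$ on the special
sheet and $u',u''$ for the other two values. By \eqref{eq:model} the
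function
\[
\beta_Z=u'/u''+u''/u'
\]
extends holomorphically across $Z^\circ$, and its restriction to $Z$
has a pole at each crossing. In particular it is not constant on $Z$.

\begin{lem}[Ends of sectors]\label{lem:ends}
Every sector extends continuously to a map $[0,1]^2\to V'$ that sends
$(0,0)$ to a crossing. For $b>0$ the points $\phi(0,b)$ lie in
$L^\circ$ for a single mirror $L$, and $\beta_L=b+1/b$ there. For $a>0$
the points $\phi(a,0)$ either all equal one crossing of two mirrors, or
lie in $E^\circ$ for a single exceptional curve $E$, and then
$\beta_E=a+1/a$ there.
\end{lem}

\begin{proof}
Work in $X'$ and lift afterwards. Every limit value of $\phi$ at a
point $(a,b)$ with $ab=0$ lies in $D$. Recall that $e_Z$ is positive
for mirrors and negative for exceptional curves. By \eqref{eq:model}, a
limit value in $L^\circ$ forces $a=0<b$ and $\beta_L=b+1/b$, and one in
$E^\circ$ forces $b=0<a$ and $\beta_E=a+1/a$. A limit value at a
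crossing forces $b=0$, and also $a=0$ if the crossing lies on an
exceptional curve. So each cluster set is finite and $\phi$ extends.
The description of the two sides follows by connectedness.
\end{proof}

Thus a side of a sector that is not collapsed is an arc in a component
$Z$. It starts at the end of a wall and finishes at a crossing, and
along it $\beta_Z$ increases from $2$ to $\infty$.

\begin{lem}[No empty loops]\label{lem:loops}
Suppose that two distinct sectors share a wall that ends at
$y\in Z^\circ$, and that their sides in $Z$ finish at the same
crossing. Then these sides form a simple closed curve, and every disc
in $Z$ bounded by this curve has a crossing in its interior.
\end{lem}

\begin{proof}
Let $y'\in Z^\circ$ be a point with $\beta_Z(y')\in[2,\infty)$, and
choose the sign so that $u_*^{\pm1}$ vanishes on $Z$. The germ
$(u_*^{\pm1},\beta_Z-\beta_Z(y'))$ at $y'$ is finite. By
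Proposition~\ref{prop:covering} it is unramified away from $Z$ and from
the curve $\beta_Z=2$. A finite germ of smooth surfaces that is
unramified off the coordinate axes of the target has the form
$(s,t)\mapsto(s^l,t^m)$ in suitable coordinates on the source
\cite[III.5]{BHPV04}. Here $m=1$ if $\beta_Z(y')>2$.

At $y$ the common wall is a ray in the $s$-axis, and each sector is the
product of this ray with a ray in the $t$-axis. Sectors that agree on
an open set are equal, so the two sides leave $y$ along different rays.
They stay disjoint until the crossing, because $\beta_Z|_Z$ is a local
homeomorphism over $(2,\infty)$.

Now consider the quadratic differential $q=(d\log(u'/u''))^2$ on
$Z^\circ$. If $\omega=a\,dx/x+b\,dy$ locally, then
$q=(b'-b'')^2dy^2$, where $b'$ and $b''$ are the values of the
holomorphic function $b$ on the two sheets. So $q$ is holomorphic, and
it defines a flat metric whose cone angles are at least $2\pi$. The two
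sides are geodesics that meet no cone point after $y$, since
$\log(u'/u'')$ is a local coordinate along them and is real on them.
Near the crossing the metric is a half-infinite cylinder and the sides
are two of its rulings. Suppose that the curve bounds a disc with no
crossing inside. Cut off its end perpendicularly to the rulings. We
obtain a disc with no positive curvature, bounded by a geodesic
triangle with two right angles. This contradicts the Gauss-Bonnet
formula.
\end{proof}

We can now combine this with the theorem of Panov and Petrunin.

\begin{thm}[Link condition]\label{thm:link}
The complex $K$ is non-positively curved.
\end{thm}

\begin{proof}
Otherwise some link has a cycle with two or four edges, and we traverse
a cycle with two edges twice. By Lemma~\ref{lem:rotate} we get sectors
$\phi_1,\dots,\phi_4$, with cyclically consecutive ones distinct, such
that the pairs $\phi_1,\phi_2$ and $\phi_3,\phi_4$ share their walls
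$b=1$, and the pairs $\phi_2,\phi_3$ and $\phi_4,\phi_1$ share their
walls $a=1$. Lift them to $\wt M$ through one lift of $v$. By
Lemma~\ref{lem:ends} the lifts extend to maps of closed squares into
$\wh M$.

The sides $b=0$ of $\phi_2$ and $\phi_3$ collapse to a point $\hat p$,
and those of $\phi_4$ and $\phi_1$ collapse to a point $\hat p'$. The
sides $a=0$ of $\phi_1$ and $\phi_2$ form a path from $\hat p'$ to
$\hat p$ whose interior lies over $L^\circ$ for a mirror $L$.
Stabilizers are locally constant along this interior, so the path is
fixed by a meridian $t$ of $L$. In the same way $\phi_3$ and $\phi_4$
give a meridian $t'$ of a mirror $L'$ that fixes $\hat p$ and
$\hat p'$.

We claim that $\hat p\neq\hat p'$. Otherwise the first path is closed.
By Lemma~\ref{lem:loops} its image is a simple closed curve in $L$
around a point where another mirror $H$ meets $L$. So $x_H$ has winding
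number $\pm1$ along it. This is impossible, because a branch of
$\log x_H$ on $\wt M$ extends continuously to all points of $\wh M$
that are not over $H$.

We also claim that $t\neq t'$. Otherwise $L=L'$, by winding numbers.
Let $p\in V$ be the image of $\hat p$. If $p$ lies on only two mirrors,
then in suitable local coordinates the three values are exactly
proportional to $(x^e:y^{e'}:1)$. The common wall of $\phi_2$ and
$\phi_3$ then lies in just two sectors, one with $x^e\leq y^{e'}$ and
one with $x^e\geq y^{e'}$, and these end on different mirrors. So $p$
lies on at least three mirrors. The sides of $\phi_2$ and $\phi_3$ in
its exceptional curve $E$ both finish at $[L]$, and by
Lemma~\ref{lem:loops} they form a simple closed curve $J$ that
separates two other crossings $[H]$ and $[H']$. The local group of $p$
maps to the free group $\pi_1(E^\circ)$. It sends $t$ to a loop $m$
around $[L]$, which is part of a basis, and it sends $t'$ to
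$gmg^{-1}$, where $g$ is $J$ pushed off $[L]$. If $t=t'$, then $g$ is a
power of $m$. But in $E\setminus\{[H],[H']\}$ the loop $g$ is essential
and $m$ is trivial. This proves the claim.

By Theorem~\ref{thm:PP}, both $t$ and $t'$ fix the geodesic from
$\hat p$ to $\hat p'$. The points of this geodesic close to $\hat p$,
other than $\hat p$, lie over at most one mirror, and the stabilizer of
such a point contains at most one meridian. Hence $t=t'$, a
contradiction.
\end{proof}

\section{Commuting isometries}

We turn to the obstructions. This section collects the facts about
$\cat(0)$ groups that they require.

\begin{defn}[Inner products]\label{def:inner}
Let a group act by semisimple isometries on a complete $\cat(0)$ space,
and let $g$ be hyperbolic with translation length $|g|$. Its axes fill
a convex subspace $\Min(g)=\cY\times\R$, and each $h$ that commutes
with $g$ translates the second factor. Let $(g\mid h)$ be $|g|$ times
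the signed length of this translation. This number is invariant under
simultaneous conjugation, and it is a homomorphism in $h$ on the
centralizer of $g$. On a flat where $g$ and $h$ act as translations it
is the inner product of their translation vectors. We write
$\angle(g,h)$ for the angle between these vectors. See
\cite[II.6.8, II.7.1]{BrHa99}.
\end{defn}

\begin{lem}[Splitting]\label{lem:split}
Let $\Gamma$ act geometrically on a proper $\cat(0)$ space and let
$A\cong\Z^m$ be a subgroup with centralizer $C$. Then $C$ preserves a
convex subspace $\Min(A)=\cY\times\R^m$ and its splitting, it acts by
translations on $\R^m$, and $C/A$ acts geometrically on $\cY$.
\end{lem}

\begin{proof}
This is the flat torus theorem together with Ruane's observation
\cite{Ru01} that $C$ is cocompact on $\Min(A)$. For the latter, let
$x_j\in\Min(A)$ and choose $\gamma_j\in\Gamma$ with $\gamma_jx_j$
bounded. The conjugates by $\gamma_j$ of a basis of $A$ take finitely
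many values, so a subsequence of the $\gamma_j$ lies in one coset of
$C$.
\end{proof}

\begin{lem}[No large flats]\label{lem:flats}
Let $W$ be irreducible on $\C^n$ with $M$ aspherical. If a finite index
subgroup of $\braid(W)$ acts geometrically on a proper $\cat(0)$ space
$\cX$, then $\cX$ contains no flat of dimension $n+1$.
\end{lem}

\begin{proof}
We may assume that the subgroup lies in $\pi_1(M/\Lambda)$. The affine
variety $M/\Lambda$ has the homotopy type of a finite $n$-complex, so
the subgroup has cohomological dimension at most $n$. The visual
boundary of $\cX$ has dimension one less than the cohomological
dimension \cite{Be96,GeOn07}, so it contains no $n$-sphere.
\end{proof}

When there are no $3$-flats, a cycle of commuting elements cannot be
short.

\begin{prop}[Cycles]\label{prop:cycles}
Let $\Gamma$ act geometrically on a proper $\cat(0)$ space with no
$3$-flat. Let $g_1,\dots,g_r$ be a cyclically ordered sequence in
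$\Gamma$ such that, for every $i$, the elements $g_i$ and $g_{i+1}$
generate $\Z^2$, and
$g_{i-1}^l\notin g_{i+1}^m\langle g_i\rangle$ for all $l,m>0$. Then
$\sum_i\angle(g_i,g_{i+1})\geq2\pi$.
\end{prop}

\begin{proof}
Let $\xi_i$ be the attracting point of $g_i$. A flat preserved by $g_i$
and $g_{i+1}$ gives a geodesic of length $\angle(g_i,g_{i+1})<\pi$ from
$\xi_i$ to $\xi_{i+1}$ in the Tits boundary. Since the Tits boundary is
$\cat(1)$ \cite[II.9.20]{BrHa99}, it suffices to show that the
resulting loop is locally geodesic at each $\xi_i$.

Write $\Min(g_i)=\cY\times\R$. The space $\cY$ is proper and cocompact
and has no $2$-flat, so it is hyperbolic \cite[III.H.1.5]{BrHa99}. The
elements $g_{i\pm1}$ act on it as hyperbolic isometries. If they had
the same attracting point, then by properness $g_{i+1}^{-m}g_{i-1}^l$
would take finitely many values modulo $g_i$ along a sequence with
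$l,m\to\infty$, and a repeated value would contradict the hypothesis.
So their attracting points are the two ends of a geodesic line $\ell$
in $\cY$. The boundary circle of the flat $\ell\times\R$ contains
$\xi_{i-1}$ and $\xi_{i+1}$ on opposite sides of $\xi_i$, as required.
\end{proof}

\section{Real arrangements}

This section proves the obstruction for real linear parts. We state it
for line arrangements that need not have any reflection symmetry, so
that it can be applied to planes in higher dimensions.

\begin{defn}[Real periodic arrangements]
Fix $\tau\in\C\setminus\R$. A \emph{real periodic arrangement} is a
locally finite set of complex lines in $\C^2$ that is invariant under
$\Lambda_0=\Z^2+\tau\Z^2$ and in which each line is parallel to a
non-zero vector of $\Z^2$. Let $M_0$ be its complement and let
$\Gamma_0=\pi_1(M_0/\Lambda_0)$. An element of $\Gamma_0$ is
\emph{invisible} if it has trivial image in $\Lambda_0$ and, as a loop
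in $M_0$, has winding number zero around every line. The invisible
elements form a normal subgroup.
\end{defn}

\begin{thm}[Real obstruction]\label{thm:real}
Suppose that some point lies on at least three lines of a real periodic
arrangement, and let $\Gamma$ act geometrically on a proper $\cat(0)$
space $\cY$ with no $3$-flat. Then there is no homomorphism from a
finite index subgroup of $\Gamma_0$ to $\Gamma$ whose kernel consists
of invisible elements.
\end{thm}

For the rest of the section suppose that $\rho\colon\Gamma_1\to\Gamma$
is such a homomorphism. We may assume that $\Gamma_1$ is normal, of
index $N$.

\begin{defn}[Averages]
Precomposing $\rho$ with conjugation by coset representatives gives $N$
actions of $\Gamma_1$ on $\cY$. Each action assigns lengths, inner
products and angles to commuting elements of $\Gamma_0$, by taking
$N$-th powers and rescaling. For each action,
Proposition~\ref{prop:cycles} applies to any cycle of commuting
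elements of $\Gamma_0$ that satisfies its hypotheses modulo invisible
elements. Averages over the $N$ actions are invariant under conjugation
in $\Gamma_0$, so they do not depend on base paths. Let $[g\mid h]$ be
the average of $(g\mid h)$. Up to the factor $N$ it is the inner
product for the induced action of $\Gamma_0$ on $\cY^N$. Hence it is a
homomorphism in $h$ on the centralizer of $g$ in $\Gamma_0$.
\end{defn}

Real directions give many real planes that miss the arrangement.

\begin{defn}[Half turns]
Write the points of $\C^2$ as $\xi+\tau\eta=(\xi,\eta)$ with
$\xi,\eta\in\R^2$. Each line $L$ is a product $L^\xi\times L^\eta$ of
two parallel real lines, and we call $L^\eta$ its \emph{shadow}. The
shadows cut the $\eta$-plane periodically into convex polygons. For
$\eta$ inside a polygon, the plane $\R^2\times\{\eta\}$ misses the
arrangement and projects to a torus in $M_0/\Lambda_0$.

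Choose a vertex $\eta_0$ of this tiling, a line $L$ whose shadow
contains $\eta_0$, and a point $\xi_0\in L^\xi$ that lies on no real
line $H^\xi$ other than $L^\xi$. Let $c$ be a small semicircle centered
at $\eta_0$ with diameter in $L^\eta$. The path $\{\xi_0\}\times c$ is
a \emph{half turn}. Its ends lie on $L$, and its interior lies in $M_0$
and serves as our basepoint.

The semicircle meets the shadows at points $c_0,\dots,c_r$, which lie
in the directions of primitive integer vectors $v_0,\dots,v_r$ from
$\eta_0$, with $v_r=-v_0$. Let $a_j\in\Gamma_0$ be the class of the
segment $[\xi_0,\xi_0+v_j]\times\{\eta\}$, where $\eta\in c$ is close
to $c_j$. For $0<j<r$ it does not matter on which side of $c_j$ we take
$\eta$, because the segment with $\eta=c_j$ also misses the
arrangement. So $a_{j-1}$ and $a_j$ lie in one torus and commute. Put
$\varphi_j=\angle(a_{j-1},a_j)$.
\end{defn}

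\begin{lem}[Half turns are straight]\label{lem:half}
For every half turn and each of the $N$ actions,
$\varphi_1+\dots+\varphi_r=\pi$.
\end{lem}

\begin{proof}
The half disc spanned by the half turn meets the arrangement only in
its diameter, which lies on $L$ and meets no other line. So the
meridians of $L$ at the two ends define the same element $t$. It
commutes with $a_0$ and $a_r$, since these run parallel to segments in
$L$ that meet no other line. The two cycles
\[
t^{\pm1},\ a_0,\ a_1,\ \dots,\ a_r
\]
satisfy the hypotheses of Proposition~\ref{prop:cycles} modulo
invisible elements. Indeed, $a_j$ maps to $v_j\in\Lambda_0$, the
vectors $v_{j\pm1}$ lie on opposite sides of $\R v_j$, we have
$v_r=-v_0$, and $t$ maps to zero but has a non-zero winding number. Add
the two inequalities. Since $\angle(t,a)+\angle(t^{-1},a)=\pi$, the
result is $\sum\varphi_j\geq\pi$.

For each action, the torus of a polygon defines an inner product on
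$\R^2=\Z^2\otimes\R$. Measure the corners of the polygon in this inner
product and average over the actions. The angle sum of a polygon is the
same for every inner product. So the total of the averaged angles over
all corners modulo $\Z^2$ is $2\pi$ times the number of vertices modulo
$\Z^2$. The average of $\varphi_j$ is the averaged angle of the corner
that $c$ crosses between $c_{j-1}$ and $c_j$. The corners at each
vertex are divided between two opposite half turns, each of which
contributes at least $\pi$. Hence every half turn contributes exactly
$\pi$ on average, and therefore for each action.
\end{proof}

This bounds the length of every twist.

\begin{lem}[Short twists]\label{lem:short}
If $p$ lies on $k\geq2$ lines, then
$[z_p\mid z_p]\leq\sum_{L\ni p}[t_L\mid t_L]$, and the inequality is
strict when $k\geq3$.
\end{lem}

\begin{proof}
Write $p=(\xi_p,\eta_p)$ and $z=z_p$. Take a half turn close to $p$,
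with $\eta_0=\eta_p$ and $L\ni p$. It meets the shadows of the lines
through $p$ at indices $0=j_0<\dots<j_k=r$. Put $t_0=t_k=t$. For
$0<i<k$ let $t_i$ be the meridian reached along
$[\xi_0,\xi_p]\times\{c_{j_i}\}$. Then $t_1,\dots,t_k$ are meridians of
the $k$ lines in the local group of $p$. Sliding along $v_{j_i}$ shows
that $t_i$ commutes with $a_{j_i}$.

Fix one of the actions. Put $\delta_i=\frac\pi2-\angle(z,t_i)$ and
$\psi_i=\sum_{j_{i-1}<j\leq j_i}\varphi_j$. For signs
$\epsilon,\epsilon',\sigma$ consider the cycle
\[
z,\ t_{i-1}^{\epsilon},\ a_{j_{i-1}}^{\sigma},\
a_{j_{i-1}+1}^{\sigma},\ \dots,\ a_{j_i}^{\sigma},\ t_i^{\epsilon'} .
\]
Consecutive terms commute and are independent modulo invisible
elements. The second hypothesis of Proposition~\ref{prop:cycles}
follows from the images in $\Lambda_0$ at every term except $z$. At $z$
it follows from winding numbers, provided that $k\geq3$ or
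$\epsilon=\epsilon'$. Adding the inequalities for $\sigma=\pm1$ gives
\begin{equation}\label{eq:delta}
\epsilon\delta_{i-1}+\epsilon'\delta_i\leq\psi_i ,
\end{equation}
and $\sum\psi_i=\pi$ by Lemma~\ref{lem:half}.

If $k=2$, then $z=t_1t_2$ and \eqref{eq:delta} gives
$\angle(t_1,t_2)=\pi-\delta_1-\delta_2\geq\frac\pi2$. So
$|z|^2\leq|t_1|^2+|t_2|^2$, and we average.

If $k\geq3$, then \eqref{eq:delta} gives
$\sum_{i=1}^k|\delta_i|\leq\frac\pi2$. The identity
\[
\sin^2(x+y)-\sin^2x-\sin^2y=2\sin x\sin y\cos(x+y)
\]
shows that $\sum\sin^2\delta_i\leq1$, strictly if no $\delta_i$ is
zero. Applying the Cauchy-Schwarz inequality to the terms with
$\delta_i\neq0$, we obtain in either case
\[
\sum_{i=1}^k(z\mid t_i)=|z|\sum_{i=1}^k|t_i|\sin\delta_i
<|z|\Bigl(\sum_{i=1}^k|t_i|^2\Bigr)^{1/2}
\leq\frac12|z|^2+\frac12\sum_{i=1}^k|t_i|^2 .
\]
The average of the left side is $[z\mid z]$, because $z$ is homologous
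to $t_1\cdots t_k$ in the local group. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
In $\C^2/\Lambda_0$ each line $L$ becomes an embedded torus. Remove
small discs around its intersection points and push the rest off $L$ by
a constant vector. The loops in the resulting surface commute with
$t_L$, and its boundary circles represent the elements $z_pt_L^{-1}$.
Their sum is null-homologous in the surface, so
\begin{equation}\label{eq:euler}
\sum_{p\in L}\bigl([t_L\mid z_p]-[t_L\mid t_L]\bigr)=0 .
\end{equation}
Sum over all $L$ and use $\sum_{L\ni p}[z_p\mid t_L]=[z_p\mid z_p]$.
This gives
\[
\sum_p\Bigl([z_p\mid z_p]-\sum_{L\ni p}[t_L\mid t_L]\Bigr)=0,
\]
which contradicts Lemma~\ref{lem:short}.
\end{proof}

\section{The groups $W(r,n)$}

In high dimensions the relation \eqref{eq:euler} also obstructs some
groups with non-real linear part. The short cycle is now a pentagon in
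the four-strand braid group, whose $2$-dimensional $\cat(0)$ structures
modulo the center were studied in \cite{CrPa05}.

\begin{defn}[The groups $W(r,n)$]\label{def:Wrn}
For $r\in\{3,4,6\}$ let $R=\Z[e^{2\pi i/r}]$, and let $S$ be the group
of maps $x\mapsto\zeta x+\lambda$ of $\C$ with $\zeta^r=1$ and
$\lambda\in R$. Exactly $r$ points of $\C/R$ come from points with
non-trivial stabilizer in $S$. The group $W(r,n)$ is generated by the
reflections $(x_i,x_j)\mapsto(gx_j,g^{-1}x_i)$ of $\C^n$, where
$i\neq j$ and $g\in S$. Its mirrors are the hyperplanes $x_i=gx_j$, and
its linear part $G(r,r,n)$ is irreducible and not real for $n\geq3$. It
contains the coordinate permutations and the maps that act by $g$ on
one coordinate and by $g^{-1}$ on another.
\end{defn}

\begin{thm}[A non-real obstruction]\label{thm:Wrn}
If $n\geq6$ and the hyperplane complement of $W=W(r,n)$ is aspherical,
then $\braid(W)$ is not a $\cat(0)$ group.
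\end{thm}

\begin{proof}
Suppose that it is. Let $t$ be a meridian of $H=\{x_1=x_2\}$ and scale
the metric so that $|t|=1$. The other mirrors cut $H$ in three kinds of
subspaces $F$: those given by $x_1=gx_j$ with $j\geq3$, those given by
$x_j=gx_l$ with $j,l\geq3$, and those given by $x_1=q$, where $q$ has
non-trivial stabilizer in $S$. By using a spare coordinate we see that
all pairs $(H,F)$ of the first kind are equivalent under $W$, and so
are all pairs of the second kind. Let $\alpha$ and $c$ be the
corresponding values of $(t\mid z_F)-1$. For the third kind, the
stabilizer of $F$ is transitive on the mirrors through $F$, so
$(t\mid z_F)$ is a positive multiple of $|z_F|^2$ and is non-negative.

The argument for \eqref{eq:euler} applies to general lines in $H$ with
directions $(0,0,1,0,\dots,0)$ and $(1,1,0,\dots,0)$. In each
fundamental domain for $R$, the first line meets $r$ subspaces of the
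first kind and $r(n-3)$ of the second. The second line meets $r(n-2)$
of the first kind and $r$ of the third. Therefore
\begin{equation}\label{eq:two}
\alpha+(n-3)c=0\qquad\text{and}\qquad(n-2)\alpha\leq1 .
\end{equation}

A neighborhood of a general point of the diagonal $x_1=\dots=x_n$ gives
a homomorphism $\braid_n\to\braid(W)$. Its image commutes with an
element $a$ that runs along the diagonal to a non-zero lattice vector.
Write $T_I$ for the full twist on an interval $I$ of strands, and let
$A$ be generated by $a$ and the $T_{1\cdots m}$ with $4\leq m\leq n$.
Winding numbers show that $A\cong\Z^{n-2}$, and $A$ commutes with
$\braid_4$. By Lemmas~\ref{lem:split} and~\ref{lem:flats},
$\Min(A)=\cY\times\R^{n-2}$ and $\cY$ has no $3$-flat. In the cycle
\[
T_{12},\ T_{123},\ T_{23},\ T_{234},\ T_{34}
\]
consecutive terms commute, and the five vectors of winding numbers are
linearly independent modulo those of the twists in $A$. So
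Proposition~\ref{prop:cycles} applies in $\cY$. Four of the angles have
a common value $\theta$, by conjugacy in $\braid_4$. If $\gamma$ is the
angle between $T_{34}$ and $T_{12}$, then $4\theta+\gamma\geq2\pi$.

We compute these angles. In the whole space
$(T_{12}\mid T_{34})=c$, $(T_{12}\mid T_{123})=1+\alpha$ and
$|T_{123}|^2=3(1+\alpha)$. In the centralizer of $T_{12}$ in
$\braid_4$, the twist $T_{1234}$ is homologous to
$T_{12}(T_{123}T_{12}^{-1})^2T_{34}$, so
$(T_{12}\mid T_{1234})=1+2\alpha+c$. The action of $\braid_4$ on
$\R^{n-2}$ factors through its abelianization, so the twists on two,
three and four strands translate by $w$, $3w$ and $6w$ for some vector
$w$. Put $s=|w|^2$. Since $T_{1234}$ acts trivially on $\cY$, we have
$6s=1+2\alpha+c$. In $\cY$ the inner products are therefore
\begin{align*}
|T_{12}|^2&=1-s, & (T_{12}\mid T_{34})&=c-s,\\
|T_{123}|^2&=\tfrac32(1-c), & (T_{12}\mid T_{123})&=\tfrac12(1-c).
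\end{align*}
Hence $\theta$ is acute and $\cos^2\theta=\frac16(1-\cos\gamma)$, that
is, $\sqrt3\cos\theta=\sin\frac\gamma2$.

The inequality $4\theta+\gamma\geq2\pi$ now reads
$\sin\frac\gamma2\leq\sqrt3\sin\frac\gamma4$, so
$\gamma\geq\frac{2\pi}3$. This says that $c-s\leq-\frac12(1-s)$, or
$2\alpha\geq1+3c$. With \eqref{eq:two} we get
\[
\frac{n-3}{2n-3}\leq\alpha\leq\frac1{n-2},
\]
which is false for $n\geq6$.
\end{proof}

\section{Proofs of Main Theorems}

It remains to apply Theorem~\ref{thm:real} to reflection groups. The
next result gives every negative statement about real linear parts.

\begin{thm}[Real linear parts]\label{thm:realW}
Let $W$ be irreducible on $\C^n$ with $n\geq2$ and with real linear
part. If $M$ is aspherical, then no finite index subgroup of
$\braid(W)$ is a $\cat(0)$ group.
\end{thm}

\begin{proof}
Let $\nu$ be normal to a mirror, scaled so that the lattice
$\Lambda\cap\C\nu$ is $(\Z+\tau\Z)\nu$. The $\Z$-span $Q$ of the orbit
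$G\nu$ is a $G$-invariant lattice in a real form of $V$, and $Q+\tau Q$
has finite index in $\Lambda$. The direction of every intersection of
mirrors is spanned by vectors in $Q$.

By irreducibility there are mirrors $H_1,\dots,H_n$ with independent
normals such that $H_1$ and $H_2$ are not orthogonal. Let $F$ be the
plane $H_3\cap\dots\cap H_n$, with $F=V$ when $n=2$. The mirrors that
cut $F$ in a line define a real periodic arrangement in $F$. It has a
point on three lines, coming from $H_1$, $H_2$ and the reflection of
$H_2$ in $H_1$. Define $M_0$, $\Lambda_0$ and $\Gamma_0$ for this
arrangement.

The functions $x_{H_3},\dots,x_{H_n}$ are coordinates on the normal
space of $F$. For small $\epsilon$ the torus $T$ given by
$|x_{H_j}|=\epsilon^j$ misses each of the finitely many mirrors that
contain $F$, because the equation of such a mirror has a dominant term
on $T$. Adding $T$ to a compact deformation retract of
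$M_0/\Lambda_0$ gives a homomorphism
\[
\Gamma_0\times\Z^{n-2}\to\pi_1(M/\Lambda).
\]
If $(g,a)$ is in its kernel, then $g$ has trivial image in
$\Lambda_0$. The winding numbers around $H_3,\dots,H_n$ then show that
$a=0$, and the winding numbers around the mirrors that cut $F$ show
that $g$ is invisible.

Suppose that a finite index subgroup $\Gamma$ of $\braid(W)$ is
$\cat(0)$. Let $A=\Gamma\cap\Z^{n-2}$ and let $C$ be its centralizer in
$\Gamma$. By Lemmas~\ref{lem:split} and~\ref{lem:flats}, the group
$C/A$ acts geometrically on a $\cat(0)$ space with no $3$-flat. The
preimage of $\Gamma$ in $\Gamma_0$ has finite index and maps to $C/A$
with invisible kernel. This contradicts Theorem~\ref{thm:real}.
\end{proof}

The three main theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{main:complex}]
When the linear part is not real, Proposition~\ref{prop:retraction}
gives the retraction onto $K$ and Theorem~\ref{thm:link} shows that $K$
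is non-positively curved. When it is real, a model would make $M$
aspherical and $\braid(W)$ a $\cat(0)$ group, contrary to
Theorem~\ref{thm:realW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:braid}]
If the linear part is not real, then $\braid(W)$ acts geometrically on
the $\cat(0)$ universal cover of $K$. If it is real, then $M$ is
aspherical by Theorem~\ref{thm:PP}, so by Theorem~\ref{thm:realW} no
finite index subgroup of $\braid(W)$ is $\cat(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:higher}]
A model would make $M$ aspherical and $\braid(W)$ a $\cat(0)$ group.
Theorems~\ref{thm:realW} and~\ref{thm:Wrn} show that these two
conclusions cannot both hold.
\end{proof}

In type $A$ the complement is a configuration space.

\begin{cor}[Torus braid groups]\label{cor:torus}
For $m\geq3$, no finite index subgroup of the $m$-strand braid group of
the torus is a $\cat(0)$ group.
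\end{cor}

\begin{proof}
Let $E=\C/(\Z+\tau\Z)$, let $Q$ be the root lattice of type $A_{m-1}$
and let $W=(Q+\tau Q)\rtimes\sym_m$. Then $M/\Lambda$ is the space of
ordered configurations of $m$ points in $E$ with sum zero, and
$E\times M/\Lambda$ finitely covers the space of all configurations.
So $M$ is aspherical \cite{FaNe62}. Every finite index subgroup of the
torus braid group contains a finite index subgroup
$\Z^2\times\Gamma$, with $\Gamma$ of finite index in $\braid(W)$. If
this product were $\cat(0)$, then $\Gamma$ would be $\cat(0)$ by
Lemma~\ref{lem:split}, contrary to Theorem~\ref{thm:realW}.
\end{proof}

\begin{rem}[What is not proved]\label{rem:open}
Theorem~\ref{main:higher} is unconditional, but for $n\geq3$ the
statements about braid groups in Theorems~\ref{thm:Wrn}
and~\ref{thm:realW} assume asphericity. We also do not classify the
non-real groups in dimensions $n\geq3$ that have a model. These
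dimensions include the wreath products $S\wr\sym_n$, whose braid groups
have finite index in $\braid_{n+2}$ modulo its center. A complete
answer is therefore tied to the $\cat(0)$ problem for the classical
braid groups.
\end{rem}

\end{document}
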